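\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[width=16.4cm,height=24.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} {\it #2.}}

\begin{document}

\begin{center}
{\Large\bf A necessary and sufficient condition for the universal blow-up profile\\[1mm]
of the semilinear heat equation with monotone nonlinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study radially nonincreasing blow-up solutions of $u_t-\Delta u=f(u)$, where $f$ is $C^1$ and eventually nondecreasing. With $G(s)=\int_s^\infty dz/f(z)$, we prove that
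$$G(u(x,t))=T-t+\frac{|x|^2-2n(T-t)+o(|x|^2+T-t)}{4\log f(u(x,t))}\quad\hbox{as }(x,t)\to(0,T),$$
together with the asymptotics of $u_t$ and $\nabla u$. Our conditions are necessary and sufficient for single-point blow-up with these derivative asymptotics. They involve neither convexity nor asymptotic scale invariance. They hold for all such solutions when $f$ is regularly varying with Sobolev subcritical index $p>1$, and also for classes of critical and exponential nonlinearities and of nonlinearities with no growth exponent. Without monotonicity the profile can fail, even if $f(s)\sim s^p$.

\smallskip\noindent{\bf Key words:} Semilinear heat equation, blow-up profile, level sets, heat potentials, regular variation.
\end{abstract}

\section{Introduction}

Let $u$ be the maximal classical solution of
\begin{equation}\label{pb}
\begin{cases}u_t-\Delta u=f(u),&x\in\Omega,\ t>0,\\ u=0,&x\in\partial\Omega,\ t>0,\\ u(x,0)=u_0(x),&x\in\Omega,\end{cases}
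\end{equation}
and let $T$ be its existence time. We set $G(s)=\int_s^\infty dz/f(z)$, $F(s)=\int_0^sf(z)\,dz$ and $p_S=(n+2)/(n-2)_+$.

For $f(s)=s^p$ with $1<p<p_S$, the blow-up profile of radially decreasing solutions is known from \cite{HV,V,S}. Chabi and Souplet \cite{CS} proved that
\begin{equation}\label{CS}
u(x,t)=(1+o(1))\,G^{-1}\Bigl(T-t+\frac{p-1}{8p}\frac{|x|^2}{|\log|x||}\Bigr)\quad\hbox{as }(x,t)\to(0,T)
\end{equation}
for $f(s)=s^pL(s)$, provided $sL'/L=o(\log^{-\alpha}s)$ with $\alpha>1/2$ and $(sL'/L)'=o(1/(s\log s))$. They asked for the largest class of nonlinearities for which such a description holds.

Chabi \cite{C1,C2} then treated faster growth. The more general of these results, in \cite{C2}, assumes that $f/\log f$ is convex, that $f'G=q+o(|\log G|^{-\alpha})$ with $\alpha>1/2$, and that either $u_t\ge0$ or $q$ is subcritical. Under a similar condition on $f'G$, Fujishima, Ichiya and Ioku \cite{FII} obtained the leading behavior of nonradial type~I solutions in backward parabolas. In all these works the equation is a perturbation of a scale invariant one.

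Our aim is to dispense with this structure, and to answer the question of \cite{CS} for monotone $f$ when the profile is understood in the $C^1$ sense.

\section{Main results}

\subsection{Statements of main results}

Our standing assumptions are
\begin{gather}
f\in C^1([0,\infty)),\quad f(0)\ge0,\quad f>0\hbox{ and }f'\ge0\hbox{ for large }s,\quad\int^\infty\frac{ds}{f(s)}<\infty,\label{hf}\\
\begin{gathered}\Omega=B_R\hbox{ or }\R^n,\quad 0\le u_0\in L^\infty(\Omega)\hbox{ is radially nonincreasing,}\\ u_0\hbox{ is nonconstant if }\Omega=\R^n,\quad T<\infty.\end{gathered}\label{hu}
\end{gather}
The condition which decides the profile is
\begin{equation}\label{H}
\lim_{a\to\infty}\frac{f(b)}{f(a)}=1,\quad\hbox{where $b=b(a)$ is defined by }\ G(b)=\Bigl(1-\frac1{\log f(a)}\Bigr)G(a).\tag{H}
\end{equation}
It holds whenever $f'G=o(\log f)$, since then $\log f(b)\le(G(a)/G(b))^{o(1)}\log f(a)$. We also consider the property
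\begin{equation}\label{M}
u_t\ge0\quad\hbox{in }B_\delta\times(T-\delta,T)\hbox{ for some }\delta>0.\tag{M}
\end{equation}

\begin{thm}\label{T1}
Let $n\ge1$ and assume \eqref{hf}--\eqref{hu}. The following are equivalent.

(a) Properties \eqref{H} and \eqref{M} hold.

(b) The origin is the only blow-up point and, as $(x,t)\to(0,T)$,
\begin{equation}\label{C1}
u\to\infty,\qquad u_t=(1+o(1))f(u),\qquad\nabla u=-(1+o(1))\frac{f(u)}{2\log f(u)}\,x.
\end{equation}
Moreover, they imply
\begin{equation}\label{prof}
G(u(x,t))=T-t+\frac{|x|^2-2n(T-t)+o(|x|^2+T-t)}{4\log f(u(x,t))}\quad\hbox{as }(x,t)\to(0,T).
\end{equation}
\end{thm}

In the following cases \eqref{M} is automatic, so that (b) is equivalent to \eqref{H} alone.

\begin{thm}\label{T2}
Under \eqref{hf}--\eqref{hu}, property \eqref{M} holds in each of the following cases:

(i) $n=1$;

(ii) $n=2$ and $f/F$ has a finite limit at infinity;

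(iii) $n\ge3$ and $\limsup_{s\to\infty}sf(s)/F(s)<p_S+1$;

(iv) $n\ge3$ and, for large $s$, $sf'(s)\le p_Sf(s)$ and $f(s)\ge cs^{n/(n-2)}$ with $c>0$.
\end{thm}

\begin{coro}\label{Co}
Assume \eqref{hf}--\eqref{hu}.

(i) {\bf (final profile)} Under \eqref{H} and \eqref{M}, we have $4G(u(x,T))\log f(u(x,T))\sim|x|^2$ as $x\to0$.

(ii) {\bf (explicit form)} If in addition $\log f\sim q|\log G|$ with $q>0$, then the denominator in \eqref{prof} may be replaced by $4q|\log(|x|^2+T-t)|$.

(iii) {\bf (regular variation)} If $f$ is regularly varying with index $p\in(1,p_S)$, then \eqref{CS}, \eqref{C1} and \eqref{prof} hold with no further assumption.
\end{coro}

Monotonicity of $f$ cannot be removed, even from the last statement.

\begin{prop}\label{CE}
Let $n\ge1$, $p>1$ and $\Omega=B_1$. There exist a nonnegative $f\in C^1([0,\infty))$ with $f(s)\sim s^p$ at infinity, a solution satisfying \eqref{hu} and $u_t\ge0$, and times $t_j\to T$, such that $u(x_j,t_j)\sim u(0,t_j)$ for $|x_j|=u(0,t_j)^{-(p-1)/3}$. In particular \eqref{CS} fails.
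\end{prop}

\subsection{Discussion and examples}

\begin{remark}
{\bf Universality of the profile.} No growth exponent appears in \eqref{prof}. The coefficient $(p-1)/8p$ in \eqref{CS} arises only when $\log f(u)$ is expressed in terms of $|x|$. Formula \eqref{prof} contains both the global profile and the second order expansion for $|x|=O(\sqrt{T-t})$ of \cite[Theorems 2.1 and 2.2]{CS}, and it is uniform across the intermediate scales. The hypotheses of \cite{CS} and those of \cite{C2} recalled above imply (a), by Theorem~\ref{T2}.
\end{remark}

\begin{example}
Formulas \eqref{C1}--\eqref{prof} hold for all solutions satisfying \eqref{hu} if, for large $s$:
\begin{itemize}
\item $1<p_1\le sf'/f\le p_2<p_S$. An instance is $f=s^{p+\beta\sin\log\log s}$ with $1<p<p_S$ and $\beta\neq0$ small. Here $|x|^{-2}|\log|x||\,G(u(x,T))$ has no limit as $x\to0$, so \eqref{CS} is false for every choice of the coefficient.
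\item $f=s\exp(\log^\nu s)$ with $0<\nu<1$. Here $f'G\to\infty$.
\item $f=s^{p_S}\log^{-\beta}s$ with $\beta\ge0$ and $n\ge3$.
\item $f=s^\beta e^s$ with $n\le2$, or $f=\exp\circ\dots\circ\exp$ with $n=1$.
\end{itemize}
No type I bound is assumed. Condition \eqref{H} fails for $f=s\log^\beta s$, $\beta>1$, for which a different behavior is known \cite{GV}.
\end{example}

\begin{remark}
{\bf Limitations.} We prove that \eqref{H} is necessary for (b), but not that it is necessary for \eqref{prof} alone. The conditions of Theorem~\ref{T2} are only claimed to be sufficient. Radial monotonicity is used throughout.
\end{remark}

\subsection{Ideas of proofs}

The quantity $\kappa=-u_r/(ru_t)$ measures how slowly the level sets of $u$ expand, and the main point is to show that $\kappa\sim1/(2\log f(u))$. We decompose $f(u)$ along these level sets in Duhamel's formula. A sum of squares identity for radial heat kernels shows that each level preserves a bound $\kappa\le k$, with a gain of asymptotic size at least $2k^2$. Summing the gains yields the sharp upper bound on $\kappa$. For the opposite bound we construct special flat solutions and compare their slopes with those of $u$.

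Differential inequalities between $u_r$, $u_t$ and $f(u)$ go back to Friedman and McLeod \cite{FM}. The inequality $-u_r\ge rf(u)/(2(A+\log f(u)))$ was obtained in \cite{CS} by a pointwise maximum principle, which needs convexity. Theorem~\ref{T2} uses intersection comparison with steady states, in the manner of Galaktionov and Posashkov \cite{GP}.

Section 3 states a one-sided estimate without \eqref{H}, which is proved in Section 4. Sections 5--7 contain the remaining proofs, and the Appendix collects auxiliary facts.

Throughout, $r=|x|$, $D=r^{-1}\partial_r$, $\Lambda=\log f$ and $\lambda=\Lambda\circ G^{-1}$. Since $s/(2f(s))\le G(s/2)$ for large $s$, we have $f(s)/s\to\infty$. We fix $s_0$ such that $\Lambda\ge2$ and $f'\ge0$ on $[s_0,\infty)$, and $f\le f(s_0)$ on $[0,s_0]$.

\section{Lower estimates for more general nonlinearities}

\begin{thm}\label{T3}
Assume \eqref{hf}--\eqref{hu} and \eqref{M}, and let the origin be the only blow-up point. Then $u_t(0,t)\sim f(u(0,t))$ as $t\to T$ and, as $(x,t)\to(0,T)$,
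\begin{equation}\label{low}
-u_r\le(1+o(1))\frac{r\,u_t}{2\log f(u)},\qquad G(u)\le T-t+(1+o(1))\frac{|x|^2}{4\log f(u)}.
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{T3}}

\subsection{Preliminaries}

Let $K_N(x,\sigma)$ be the heat kernel of $\R^N$, extended by $0$ for $\sigma\le0$. Let $\Gamma_N(r,\rho,\sigma)$ be the integral of $K_N(x-\cdot,\sigma)$ over the sphere $|z|=\rho$, where $|x|=r$.

A {\it front} is a function $\sigma(\rho)=\int_\rho^Xs\kappa(s)\,ds$ on $[0,X]$, with $\kappa$ positive and continuous, extended by $0$ for $\rho>X$. In integrals over $\R^N$, $\sigma$ and $\kappa$ are evaluated at $|z|$. For $|x|=r\ne X$ we set
$$\theta(r)=\int_{\R^n}K_n(x-z,\sigma)\,dz,\qquad P(r)=\int_{\R^{n+2}}\kappa\,K_{n+2}(x-z,\sigma)\,dz.$$

\begin{lem}\label{L1}
Let $\kappa\le k$ and $E=\exp\bigl(-(r^2/X^2-1)_+/(4k)\bigr)$.

(i) We have $\int_{\R^N}\kappa K_N(x-z,\sigma)\,dz\le kE^2$.

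(ii) If also $\kappa\ge k/A$, then $\int_{\R^N}(1+|x-z|^2/\sigma)^mK_N(x-z,\sigma)\,dz\le C(N,m)(1+\log A)E$.
\end{lem}

\begin{proof}
(i) For $-\sigma(0)<s\le0$, define $X(s)\in(0,X]$ by $\sigma(X(s))=-s$. Then $X(s)X'(s)\ge1/k$. Let
$$Z(z,s)=k\exp\bigl(-(|z|^2/X(s)^2-1)_+/(2k)\bigr).$$
This function is constant for $|z|<X(s)$. For $|z|>X(s)$ we have $Z_s\ge|z|^2Z/(k^2X(s)^4)\ge\Delta Z$. Its radial derivative jumps by $-1/X(s)$ on $|z|=X(s)$. So $Z_s-\Delta Z$ dominates $1/X(s)$ times the surface measure of that sphere. Duhamel's formula and $|ds|=\kappa\rho\,d\rho$ give the claim.

(ii) Let $\sigma^*=k(X^2-|z|^2)_+/2$. For each $|z|<X$ there is an integer $0\le j\le\log_2A$ with $2^{-j-1}\sigma^*\le\sigma\le2^{-j}\sigma^*$. The integrand is then at most $CK_N(x-z,2^{1-j}\sigma^*)$. Apply (i) to the fronts $2^{1-j}\sigma^*$, for which $\kappa\equiv2^{1-j}k\le2k$, and sum over $j$.
\end{proof}

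\begin{lem}\label{L2}
Set $h=|x-z|^2/(2\sigma)-n$ and $\gamma=n(\Gamma_n-\Gamma_{n+2})+2\partial_\sigma(\sigma\Gamma_{n+2})$. For any front and any $k>0$,
\begin{align}
k\theta-P&=\int_{\R^{n+2}}(k-\kappa+k\kappa h)K_{n+2}(x-z,\sigma)\,dz,\label{id1}\\
(1+nk)(k\theta-P)&=\int_0^X\bigl[(k-\kappa)(\Gamma_{n+2}+nk\Gamma_n)+k\kappa\gamma\bigr](r,\rho,\sigma(\rho))\,d\rho.\label{id2}
\end{align}
Moreover $\gamma\ge0$ for $\rho,\sigma>0$, with equality only if $r=0$ and $\rho^2=2n\sigma$. In particular, $\kappa\le k$ implies $k\theta\ge P$.
\end{lem}

\begin{proof}
Let $\zeta=r\rho/(2\sigma)$ and $j_N(\zeta)=\zeta^{1-N/2}I_{N/2-1}(\zeta)$, where $I_\nu$ is the modified Bessel function. We use the classical formulas
$$\Gamma_N=\rho^{N-1}(2\sigma)^{-N/2}e^{-(r^2+\rho^2)/4\sigma}j_N(\zeta),\qquad j_n'=\zeta j_{n+2},\qquad j_n=nj_{n+2}+\zeta j_{n+2}'.$$
They give $\partial_\rho(2\sigma\Gamma_{n+2}/\rho)=\Gamma_n-\Gamma_{n+2}$. Along the front, therefore,
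$$\frac d{d\rho}\Bigl(\frac{2\sigma\Gamma_{n+2}}\rho\Bigr)=\Gamma_n-\Gamma_{n+2}-2\kappa\,\partial_\sigma(\sigma\Gamma_{n+2}).$$
Integrate over $(0,X)$. The boundary terms vanish because $r\ne X$. Since $2\partial_\sigma(\sigma K_{n+2})=hK_{n+2}$, we obtain \eqref{id1}. Adding $nk$ times the identity $k\theta-P=\int[(k-\kappa)\Gamma_n+\kappa(\Gamma_n-\Gamma_{n+2})]\,d\rho$ yields \eqref{id2}.

Now put $\xi=\rho^2/(2\sigma)$ and $c(\zeta)=j_n/j_{n+2}=n+\zeta j'_{n+2}/j_{n+2}$. Then
$$\frac{\Gamma_n}{\Gamma_{n+2}}=\frac c\xi,\qquad\frac{2\partial_\sigma(\sigma\Gamma_{n+2})}{\Gamma_{n+2}}=\xi+\frac{\zeta^2}\xi+n-2c,\qquad\zeta c'=\zeta^2+nc-c^2.$$
Consequently
$$\gamma=\Gamma_{n+2}\,\frac{(\xi-c)^2+\zeta c'(\zeta)}\xi.$$
As $j_{n+2}$ is a power series in $\zeta^2$ with positive coefficients, the Cauchy--Schwarz inequality gives $c'>0$ for $\zeta>0$.
\end{proof}

\begin{lem}\label{L3}
Let $\omega(k)$ be the infimum of $k^{-2}(k\theta(r)-P(r))$ over all fronts with $\kappa\le k$ and all $r<X$. Then $\inf_{(0,k_0]}\omega>0$ for every $k_0$, and $\liminf_{k\to0}\omega(k)\ge2$.
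\end{lem}

\begin{proof}
Take a sequence of such configurations with $k\to k_\infty\in[0,\infty)$. We omit the index and pass to subsequences freely. By \eqref{id2}, it suffices to show that
$$I=\int\Bigl[\Bigl(1-\frac\kappa k\Bigr)\frac{\Gamma_{n+2}}k+\frac\kappa k\gamma\Bigr]d\rho$$
has a positive lower limit, which is at least $2$ if $k_\infty=0$.

Both $\kappa$ and $I$ are invariant under $(r,\rho,\sigma)\mapsto(r/\ell,\rho/\ell,\sigma/\ell^2)$. Since $\sigma(r)>0$, we may therefore assume that $\hat\sigma(s):=\sigma((r-s)_+)$ satisfies
$$\hat\sigma(1)=1,\qquad\hat\sigma(s)\ge s^2\ \hbox{ on }[0,1].$$

{\it Case 1: $r\to r_\infty<\infty$.} Then $\sigma$ converges locally uniformly to a nonzero, nonincreasing function $\sigma_\infty$. The integrand is at least $\min(\Gamma_{n+2}/k,\gamma)$, so $\liminf I>0$ by Fatou's lemma. If $k_\infty=0$, then $\sigma_\infty\equiv1$ and $\liminf I\ge\int_0^\infty\gamma(r_\infty,\rho,1)\,d\rho=2$.

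In the other cases $r\to\infty$. Then, locally uniformly for $(s,\sigma)\in\R\times(0,\infty)$,
$$\Gamma_N(r,r-s,\sigma)\to K_1(s,\sigma),\qquad\gamma(r,r-s,\sigma)\to\Bigl(1+\frac{s^2}{2\sigma}\Bigr)K_1(s,\sigma).$$

{\it Case 2: $kr\to\infty$.} For $s\in[1/2,1]$ we have $1/4\le\hat\sigma\le1$ and $\hat\sigma'=(r-s)\kappa$. So the mean of $\kappa/k$ on this interval tends to $0$, and $I\ge c/k$ with $c>0$.

{\it Case 3: $r\to\infty$ and $kr\to Z<\infty$.} Then $k\to0$, and $\hat\sigma$ converges locally uniformly to some $\hat\sigma_\infty$ which is positive on $(0,\infty)$. We may assume that $I$ is bounded. Hence $\kappa/k\to1$ in $L^1_{loc}(\{\hat\sigma_\infty>0\})$, and $\hat\sigma_\infty=(\sigma_0+Zs)_+$ with $\sigma_0\ge0$. Fatou's lemma and the substitution $y=s/\sqrt{\hat\sigma_\infty}$ give
$$\liminf I\ge\int_\R\Bigl(1+\frac{y^2}2\Bigr)K_1(y,1)\Bigl(1+\frac{Zy}{\sqrt{4\sigma_0+Z^2y^2}}\Bigr)dy=2,$$
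because the odd part integrates to zero.
\end{proof}

\noindent{\bf Decomposition along level sets.} Let $U$ be a radially nonincreasing $C^{2,1}$ function with $U(0,t_1)=M\ge s_0$, and let $\Sigma=\{t\ge t_1,\ U\ge M\}$. Assume that the part $\Sigma_t$ of $\Sigma$ up to any time $t$ of existence is compact, and that
$$U_t-\Delta U=f(U),\qquad U_t>0,\qquad\kappa:=-DU/U_t>0\quad\hbox{on }\Sigma.$$
Since $\Delta U=nDU$ at the origin,
\begin{equation}\label{axis}
(1+n\kappa)U_t=f(U)\quad\hbox{at }x=0.
\end{equation}
Let $g=(f(U)-f(M))1_\Sigma$, let $V=\int_{t_1}^te^{(t-s)\Delta}g(s)\,ds$ be its heat potential in $\R^n$, and set $W=U-V$.

Fix $(x,t)\in\Sigma$. For $M\le a<U(0,t)$, the relation $U(\rho,t-\sigma_a(\rho))=a$ defines a front $\sigma_a$, whose function $\kappa$ is the restriction of $-DU/U_t$ to the level set $\{U=a\}$. We denote the associated quantities by $X_a,\theta_a,P_a$.

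For radial $Z$ we have $\Delta_{\R^n}(x_1Z)=x_1\Delta_{\R^{n+2}}Z$. So $DV$ is the heat potential of $Dg=-\kappa g_t$ in $\R^{n+2}$. Replacing the time variable by the level $a$ in the potentials, we get
\begin{equation}\label{dec}
U_t=W_t+\int_M^{U(0,t)}\theta_a(r)f'(a)\,da,\qquad-DU=-DW+\int_M^{U(0,t)}P_a(r)f'(a)\,da.
\end{equation}
In this setting we always write
$$b=U(x,t),\qquad l=\Lambda(b)-\Lambda(a),\qquad L=\Lambda(b)-\Lambda(M).$$
The image of $f'(a)\,da$ under $a\mapsto l$ is $f(b)e^{-l}dl$, and almost every value of $l$ determines $a$.

\subsection{Proof of Theorem \ref{T3}}\label{S42}

\step1{The remainder} For $\delta$ small and $t_0$ close to $T$, we have $u\ge s_0$ and $u_t\ge0$ in $B_{2\delta}\times(t_0,T)$. There $u_t$ is supercaloric and not identically zero. After increasing $t_0$, it follows that $u_t\ge c_0>0$ in $\overline B_\delta\times[t_0,T)$. Take $t_1$ close to $T$ and $M=u(0,t_1)$, so that $\Sigma\subset B_{\delta/4}\times[t_1,T)$. By \eqref{basic}, the decomposition applies to $U=u$.

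Let $\chi$ be a radial cut-off supported in $B_\delta$ and equal to $1$ on $B_{\delta/2}$. Since $u,\nabla u,u_t,\nabla u_t$ are bounded on the support of $\nabla\chi$, we have $(\partial_t-\Delta)(\chi u_t)\ge g_t-C$, with $C$ independent of $t_1$. Hence, if $t_1$ is close enough to $T$,
$$W_t\ge c_0e^{(t-t_1)\Delta}\chi-C(T-t_1)\ge c_0/2\quad\hbox{on }\Sigma.$$
Fix such a $t_1$. The function $(\partial_t-\Delta)(\chi u-V)$ is bounded, so $W$ and $\nabla W$ are bounded in $B_{\delta/2}\times[t_1,T)$. Near $(0,T)$ we have $W_t-\Delta W=f(M)$, so $W_t$ and $DW$ are bounded there. Also $DW$ is bounded on each $\Sigma_t$. Altogether, $|DW|\le C_0$ on $\Sigma$. Choose $k_0>2C_0/c_0$, so that $k_0W_t+DW>0$ on $\Sigma$.

\step2{The bound on $\kappa$} Fix $\mu\in(0,1)$. For $\eps\in(0,2\mu)$ and $\Lambda_2>\Lambda_1\ge\Lambda(M)+2$ to be chosen, define
\begin{equation}\label{defk}
1/k(a)=1/k_0+\eps(\Lambda(a)-\Lambda_1)_++(2\mu-\eps)(\Lambda(a)-\Lambda_2)_+.
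\end{equation}
We claim that $\kappa<k(u)$ on $\Sigma$. This is true at $(0,t_1)$. Suppose it first fails at $(x,t)$, and let $k=k(b)$.

For $a>b$, Lemma~\ref{L2} gives $k\theta_a-P_a\ge0$. For $a<b$, Lemmas~\ref{L1}(i) and \ref{L3} give
$$k\theta_a-P_a=\frac k{k(a)}\bigl(k(a)\theta_a-P_a\bigr)-\Bigl(1-\frac k{k(a)}\Bigr)P_a\ge k\,k(a)\Bigl[\omega(k(a))-\frac1k+\frac1{k(a)}\Bigr].$$
Let $m\in\{0,\eps,2\mu\}$ be the largest slope of $1/k$, as a function of $\Lambda$, below $\Lambda(b)$. Then $1\le k(a)/k\le1+mlk(a)$, and \eqref{dec} yields
\begin{equation}\label{contr}
0\ge ku_t+Du\ge kW_t+DW+k^2f(b)\mathcal I,\qquad\mathcal I=\int_0^Le^{-l}\bigl[\omega(k(a))-ml-m^2l^2k(a)\bigr]dl.
\end{equation}
If $\Lambda(b)\le\Lambda_1$, then $m=0$ and $k=k_0$, and this contradicts Step 1.

Let $\omega_0=\inf_{(0,k_0]}\omega$. If $\Lambda_1<\Lambda(b)\le\Lambda_2$, then
$$\mathcal I\ge(1-e^{-2})\omega_0-\eps-2\eps^2k_0\ge\omega_0/2$$
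once $\eps$ is fixed small. If $\Lambda(b)>\Lambda_2$, then $1/k(a)\ge1/k_0+\eps(\Lambda_2-\Lambda_1-l)_+$. By Lemma~\ref{L3}, $\mathcal I\ge2-2\mu-o(1)$ uniformly as $\Lambda_2-\Lambda_1\to\infty$. We fix this difference so that $\mathcal I\ge1-\mu$.

In both cases $kW_t+DW\ge-C_0$ and $k^2f(b)\ge e^{\Lambda(b)}(1/k_0+2\Lambda(b))^{-2}$. So \eqref{contr} is impossible if $\Lambda_1$ is large, and the claim is proved.

\step3{Conclusion} Since $\mu<1$ is arbitrary, the first part of \eqref{low} follows, and \eqref{axis} gives $u_t(0,t)\sim f(u(0,t))$. Define $t_b$ by $u(0,t_b)=b=u(x,t)$. Integrating along the level set $\{u=b\}$ and along the axis, respectively, we get
\begin{equation}\label{integ}
t-t_b=\int_0^r\kappa\rho\,d\rho,\qquad T-t_b=\int_b^\infty\frac{1+n\kappa}{f(s)}\,ds\ge G(b).
\end{equation}
This proves the second part of \eqref{low}.\qed

\section{Proof of Theorem \ref{T1} and Corollary \ref{Co}}

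Condition \eqref{H} is assumed in Sections 5.1--5.4.

\subsection{Preliminaries}

We work in the setting of \eqref{dec}. Let $A\ge1$, and let $k$ be a positive function on $[M,\infty)$ with
\begin{equation}\label{hk}
k\Lambda\le A,\qquad0\le1/k(a')-1/k(a)\le2(\Lambda(a')-\Lambda(a))\quad\hbox{for }a'\ge a.
\end{equation}
Set $E_a=\exp\bigl(-(r^2/X_a^2-1)_+/(4k(a))\bigr)$. In the next two lemmas, limits are taken as $b\to\infty$. For fixed $A$ and $A'$, they are uniform with respect to $U,M,k,x,t$.

\begin{lem}\label{Ltail}
If $\rho\,\partial_\rho\log G(U(\rho,t))\le A'$ for $0\le\rho\le r$, then for every $m$,
$$\int_b^{U(0,t)}(1+|l|)^mE_af'(a)\,da=o(f(b)).$$
\end{lem}

\begin{proof}
For $a>b$, inequality \eqref{Hq} gives
$$|l|\le\eps_f(b)\bigl(1+A'\Lambda(a)\log(r/X_a)\bigr)\le\eps_f(b)(1+C|\log E_a|).$$
So $E_a\le Ce^{-c|l|/\eps_f(b)}$. It remains to integrate against $f(b)e^{|l|}dl$.
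\end{proof}

\begin{lem}\label{Lconc}
Assume that $k(U)/A\le\kappa\le k(U)$ and $U_t\le Af(U)$ on $\Sigma_t$. Then
\begin{equation}\label{size}
k(U)r^2\le CG(U)\quad\hbox{on }\Sigma_t.
\end{equation}
Moreover, for every polynomial $\Psi$ and every $N$,
\begin{multline*}
\frac1{f(b)}\int_M^{U(0,t)}\!\!\int_{\R^N}\Psi\Bigl(l,\frac{|x-z|^2}{\sigma_a}\Bigr)K_N(x-z,\sigma_a)\,dz\,f'(a)\,da\\
=\int_0^Le^{-l}\int_{\R^N}\Psi(l,|y|^2)K_N(y,1)\,dy\,dl+o(1).
\end{multline*}
\end{lem}

\begin{proof}
By \eqref{axis}, $k(b)r^2/(2A)\le\sigma_b(0)\le(1+nA)G(b)$. The same holds at every point of $\Sigma_t$, which is \eqref{size}. Hence $\rho\,\partial_\rho\log G(U)=\kappa\rho^2U_t/(fG)\le C$. By Lemmas~\ref{L1}(ii) and \ref{Ltail}, the levels $a>b$ contribute $o(1)$.

For $a<b$, the inner integral is bounded by a polynomial in $l$, again by Lemma~\ref{L1}(ii). So it suffices to find its limit for fixed $l>0$. In that case $a\to\infty$. From $G(a)-G(b)\le A\sigma_a(r)$, \eqref{size} and \eqref{Hq} we obtain, if $r>0$,
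$$l\le\eps_f(a)\Bigl(1+\frac{C\sigma_a(r)}{k(b)^2r^2}\Bigr).$$
As $k(a)\le(1+2Al)k(b)$, it follows that $k(a)r/\sqrt{\sigma_a(r)}\to0$. Also $k(a)\to0$. Writing $z=x+\sqrt{\sigma_a(r)}\,y$, we deduce
$$\Bigl|\frac{\sigma_a(|z|)}{\sigma_a(r)}-1\Bigr|\le\frac{k(a)\bigl||z|^2-r^2\bigr|}{2\sigma_a(r)}\le o(1)(1+|y|^2).$$
This gives convergence on each set $|y|\le B$. On its complement, $|x-z|^2/\sigma_a\ge B^2/2$ eventually. So the complement contributes $O(B^{-2})$, by Lemma~\ref{L1}(ii) with a larger $m$.
\end{proof}

\subsection{A family of flat solutions}

Let $M\ge s_0$, $0<k_0\le1/(\Lambda(M)+1)$ and $\tilde f(s)=f(\max(s,M))$ for $s\in\R$. Set
$$W=M+\frac{f(M)}{1+nk_0}\Bigl(t-\frac{k_0|x|^2}2\Bigr).$$
Let $V$ be the maximal solution of $V_t-\Delta V=\tilde f(W+V)-f(M)$ in $\R^n$ which is bounded in $x$ and vanishes for $t\le0$. Then $\Phi=W+V$ solves $\Phi_t-\Delta\Phi=\tilde f(\Phi)$ for $-\infty<t<T_\Phi$.

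Picard iteration shows that $V$ is radially nonincreasing and nondecreasing in time. So \eqref{dec} applies to $U=\Phi$, with $t_1=0$ and this $W$. Define
$$1/k_\mu(a)=1/k_0+2(\mu-1)+2\mu(\Lambda(a)-\Lambda(M)),\qquad 1/2<\mu<3/2.$$

\begin{prop}\label{Pmod}
For each $\eps\in(0,1/2)$ there is $M_\eps$ such that, for all $M\ge M_\eps$ and all $k_0$ as above,
\begin{equation}\label{mod}
k_{1+\eps}(\Phi)<\kappa<k_{1-\eps}(\Phi),\qquad|\Phi_t/f(\Phi)-1|<\eps\quad\hbox{on }\{\Phi\ge M\}.
\end{equation}
Moreover $T_\Phi<\infty$, and $\Phi(r,\cdot)$ is bounded above for each $r>0$.
\end{prop}

\begin{proof}
For large $M$, \eqref{mod} holds at $(0,0)$. By continuity, it suffices to assume the non-strict inequalities on $\Sigma_t$ and to prove the strict ones at $(x,t)$.

We have $k_{1-\eps}\le1/\Lambda$ and $k_{1-\eps}\le3k_{1+\eps}$. So Lemma~\ref{Lconc} applies with $A=3$ and the function $k_{1-\eps}$. Below, $o(1)$ is uniform as $M\to\infty$. First, \eqref{dec} gives
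$$\frac{\Phi_t}{f(b)}=\frac{e^{-L}}{1+nk_0}+\int_0^Le^{-l}dl+o(1)=1+o(1).$$

Next let $\mu=1\pm\eps$, $k=k_\mu(b)$ and $\bar k=k_\mu(a)$. Then $\bar k/k=1+2\mu l\bar k=1+o(1)l$, and
\begin{equation}\label{split}
k-\kappa+k\kappa h=k\bar k(h-2\mu l)+(\bar k-\kappa)(1-kh).
\end{equation}
Insert this in \eqref{id1} and \eqref{dec}. Since $\int_{\R^{n+2}}(|y|^2/2-n)K_{n+2}(y,1)\,dy=2$, the first term of \eqref{split} contributes to $(k\Phi_t+D\Phi)/(k^2f(b))$ the amount
$$\int_0^Le^{-l}(2-2\mu l)\,dl+o(1)=2(1-\mu)(1-e^{-L})+2\mu Le^{-L}+o(1).$$
The contribution of $W$ is
$$\frac{e^{-L}(k-k_0)}{(1+nk_0)k^2}=-e^{-L}\bigl(2(\mu-1)+2\mu L\bigr)+o(1).$$
The sum of the two is $2(1-\mu)+o(1)$.

For the last term of \eqref{split} we use $1-kh\ge-k^2h^2$. If $\mu=1-\eps$, then $0\le\bar k-\kappa\le\bar k$, and the term is at least $-\bar kk^2h^2$. If $\mu=1+\eps$, then $0\le\kappa-\bar k\le2\bar k$, and it is at most $2\bar kk^2h^2$. These bounds contribute $o(1)$ by Lemma~\ref{Lconc}. Thus $k\Phi_t+D\Phi$ has the strict sign of $1-\mu$, which proves \eqref{mod}.

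The last assertions follow from $\Phi_t\ge f(\Phi)/2$, from \eqref{size}, and from $G\Lambda\to0$ (Lemma~\ref{LH}).
\end{proof}

Since $k_{1-\eps}\le2k_0$, we record that
\begin{equation}\label{flat}
-D\Phi\le4k_0f(\Phi)\quad\hbox{on }\{\Phi\ge M\}.
\end{equation}

\subsection{Single-point blow-up}

\begin{lem}\label{Lsp}
Under \eqref{H} and \eqref{M}, the origin is the only blow-up point.
\end{lem}

\begin{proof}
Otherwise there is a small $r_0>0$ such that $u(3r_0,t)\to\infty$, and $u_t\ge0$ in $\overline B_{3r_0}$ for $t$ near $T$. Write $\tau=T-t$ and $\psi(t)=G^{-1}(\tau)$.

\step1{Comparison with the ODE} In $B_{3r_0}$ and for $t$ near $T$, the function $v=G(u)$ satisfies
$$v_t-\Delta v+1=-f'(u)|\nabla v|^2\le0.$$
So $v(x,t')+t'-t$ is subcaloric in $B_{r_0}\times(t,T)$. It is at most $v(r_0,t)$ initially, and at most $v(r_0,t)+\tau$ on the lateral boundary. Evaluating at $x=0$ and letting $t'\to T$, we get
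$$v(r_0,t)\ge\tau-Ce^{-c/\tau}\ge\tau/2.$$
By Lemma~\ref{LH} and \eqref{basic}, $v_r\ge c\exp(-(\tau/2)^{-1/4})$ on $[r_0,2r_0]$. Hence $v(2r_0,t)>\tau$, that is,
\begin{equation}\label{below}
u(r,t)<\psi(t)\quad\hbox{for $r\ge2r_0$ and $t$ near $T$.}
\end{equation}

\step2{Boundedness at some radius $r_1>3r_0$} If $\Omega=B_R$, take $r_1=R$. Let $\Omega=\R^n$. The function $y(t)=\lim_{r\to\infty}u(r,t)$ solves $y'=f(y)$. By \eqref{below}, it does not blow up at $T$, so $y<A$ for some large $A$. By \eqref{below} and Lemma~\ref{LH}, for $x_1\ge2r_0$ and $t$ near $T$ we have
$$u\le\exp(\tau^{-1/4}),\qquad u_t-\Delta u\le f(3A)+3\tau^{-5/4}(u-2A)_+.$$
Consider
$$\bar u=A+(f(3A)+1)(t-t_2)+e^\varphi,\qquad\varphi=\tau^{-5/8}(B-16\tau^{3/8}-x_1).$$
If $t_2$ is close to $T$, independently of $B$, then for $t_2\le t<T$,
$$\bar u_t-\Delta\bar u-f(3A)-3\tau^{-5/4}(\bar u-2A)_+\ge1+e^\varphi\Bigl(\frac{5\varphi}{8\tau}+2\tau^{-5/4}\Bigr)\ge0.$$
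Indeed, the bracket is negative only when $\varphi<-3\tau^{-1/4}$. Choose $B>2r_0+17$ with $u(B-17,t_2)\le A$. Since $\varphi\ge\tau^{-5/8}$ for $x_1\le B-17$, we have $u\le\bar u$ on the parabolic boundary of $\{x_1>2r_0\}\times(t_2,T)$. By comparison $u(B,t)\le2A+1$, and we take $r_1=B$.

\step3{Comparison with a flat solution} Let $\Phi$ be the solution of Proposition~\ref{Pmod} in dimension one, with $\eps=1/4$ and $M>\sup_tu(r_1,t)$. Shift time so that it blows up at $T$. Fix $t_3$ near $T$ with $T-t_3<G(M)/2$. For small $k_0$, \eqref{axis} and \eqref{flat} give
$$\Phi>M,\qquad G(\Phi(r,t))\le T-t+2k_0r^2\qquad\hbox{on }[0,r_1]\times[t_3,T).$$
As $\Phi_r\le0$, the function $\Phi(r-2r_0,t)$ is a supersolution in the annulus $2r_0<r<r_1$. By \eqref{below}, it dominates $u$ on the parabolic boundary if $k_0$ is small. Hence $u(3r_0,t)\le\Phi(r_0,t)$ is bounded, a contradiction.
\end{proof}

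\subsection{Proof that (a) implies (b) and (\ref{prof})}

\step1{Lower bound on the gradient} Fix $\eps\in(0,1/2)$ and $M=M_\eps$. Choose a small cylinder $\overline B_\delta\times[t_0,T)$ on which $u>M$. By Lemma~\ref{Lsp}, $u$ is bounded on its parabolic boundary. By \eqref{flat} and \eqref{basic}, we may take $k_0$ so small that $Du(r,t)<D\Phi(r,s)$ whenever $(r,t)$ lies on this boundary and $u(r,t)=\Phi(r,s)$.

Apply Lemma~\ref{Lnod}(ii) to the difference of $u$ and any time translate of $\Phi$. It shows that, for $t_0<t<T$ and $s<T_\Phi$, the function $u(\cdot,t)-\Phi(\cdot,s)$ has no sign pattern $(-,+)$ on $[0,\delta]$. In particular it is nonpositive for $s$ near $T_\Phi$. It is positive for $s$ very negative.

So, given $r\in(0,\delta)$, there is $s$ with $\Phi(r,s)=u(r,t)$, and necessarily $u_r(r,t)\le\Phi_r(r,s)$. By \eqref{mod}, $-Du\ge(1-\eps)k_{1+\eps}(u)f(u)$. Therefore
\begin{equation}\label{glow}
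-Du\ge(1-o(1))\frac{f(u)}{2\Lambda(u)}\quad\hbox{as }(x,t)\to(0,T).
\end{equation}

\step2{A rough upper bound on the gradient} From now on, $M,\Sigma,W$ and $k$ are those of Section~\ref{S42}, with $\mu=1/2$. Then \eqref{hk} holds and $k\sim1/\Lambda$. By \eqref{glow} and \eqref{basic}, $-Du\ge ck(u)f(u)$ on $\Sigma$. Integrating in $r$ and using Lemma~\ref{LH}, we get
$$r^2\le C\int_0^{G(u)}\lambda\le CG(u)/k(u)\quad\hbox{on }\Sigma.$$
Fix $t$, and let $r$ be the smallest radius with $(r,t)\in\Sigma$ and $-Du\ge2k(u)f(u)$, if there is one. Then Lemma~\ref{Ltail} applies on $[0,r]$, with $A'$ independent of $t$. Together with \eqref{dec} and Lemma~\ref{L1}(i), it yields
$$2k(b)f(b)\le C_0+\int_M^bk(a)f'(a)\,da+o(k(b)f(b))=(1+o(1))k(b)f(b)\quad\hbox{as }b\to\infty.$$
So $b<M'$ for some $M'$ independent of $t$. Consequently $-Du<2k(u)f(u)$ on $\{u\ge M'\}$, and Lemma~\ref{Ltail} applies at every point of this set. We increase $M'$ so that $W_t$ is bounded there.

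\step3{The time derivative} Let $\Theta(t)=\max\bigl(1,\max_{\Sigma_t}u_t/f(u)\bigr)$. Then $\kappa\ge ck(u)/\Theta(t)$ on $\Sigma_t$. By \eqref{dec} and Lemmas~\ref{L1}(ii) and \ref{Ltail},
$$u_t\le C(1+\log\Theta(t))f(u)\quad\hbox{on }\Sigma_t\cap\{u\ge M'\}.$$
On the rest of $\Sigma$, which stays away from $(0,T)$, $u_t$ is bounded. Thus $\Theta\le C(1+\log\Theta)$, and $\Theta$ is bounded.

Lemma~\ref{Lconc} now applies to $u$. With $\Psi=1$ it gives $u_t\sim f(u)$. Combining this with \eqref{glow} and \eqref{low}, we obtain \eqref{C1}.

\step4{Integration} We now know that $\kappa\sim1/(2\Lambda(u))$ as $u\to\infty$. By \eqref{integ} and Lemma~\ref{LH},
$$t-t_b=(1+o(1))\frac{r^2}{4\Lambda(b)},\qquad T-t_b=G(b)\Bigl(1+\frac{n+o(1)}{2\Lambda(b)}\Bigr).$$
Eliminating $t_b$ gives \eqref{prof}.\qed

\subsection{Proof that (b) implies (a)}

Property \eqref{M} is immediate. Suppose that \eqref{H} fails. Then there are $\beta>0$ and sequences $b>a\to\infty$ such that
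$$\Lambda(b)-\Lambda(a)=\beta,\qquad G(a)-G(b)\le G(a)/\Lambda(a).$$
Let $t=T-G(a)/4$ and $v=G(u)$. By \eqref{C1}, $v(0,t)\sim G(a)/4$. As the origin is the only blow-up point, $u(\cdot,t)$ takes the values $b$ and $a$ at radii $r_b<r_a\to0$.

Integrating $\lambda(v)v_r=(1+o(1))r/2$, we get $r_b^2\ge cG(a)\Lambda(a)$ and $r_a^2-r_b^2\le CG(a)$. Hence $\log(r_a/r_b)\le C/\Lambda(a)$.

On the other hand, $Q=-Du$ satisfies $rQ_r=f(u)-u_t-nQ=o(f(u))$. So $r\partial_r\log Q=o(\Lambda(a))$ on $[r_b,r_a]$, and $Q(r_b,t)/Q(r_a,t)\to1$. But this ratio tends to $e^\beta$ by \eqref{C1}, a contradiction.\qed

\begin{proof}[Proof of Corollary \ref{Co}]
For (i), let $t\to T$ in \eqref{prof}. For (ii), note that \eqref{prof} and $\log\Lambda=o(|\log G|)$ give $\log G(u)\sim\log(|x|^2+T-t)$.

For (iii), Karamata's theorem \cite{BGT} gives $sf/F\to p+1$ and $G\sim s/((p-1)f)$. So \eqref{M} holds by Theorem~\ref{T2}. The functions $G^{-1}$ and $f\circ G^{-1}$ are monotone and regularly varying at $0$, so they preserve asymptotic equivalence. For $f\circ G^{-1}$, this gives \eqref{H}. Now apply (ii) with $q=p/(p-1)$. Treating $|x|^2\le T-t$ and $|x|^2>T-t$ separately, we see that $G(u)$ is equivalent to the argument of $G^{-1}$ in \eqref{CS}. This proves \eqref{CS}.
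\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Preliminaries}

For $\rho\ge0$, let $\phi_{\rho,a}$ be the solution of
\begin{equation}\label{ode}
\phi''+\frac{n-1}r\phi'+f(\phi)=0
\end{equation}
with $\phi(\rho)=a$ and $\phi'(\rho)=0$.

\begin{lem}\label{Lst}
Assume one of (i)--(iv) and let $\eta,\eps>0$. For all large $a$ and all $\rho\in[0,1]$, $\phi_{\rho,a}$ takes the value $\eta$ in $(\rho,\rho+2\eps]$.
\end{lem}

\begin{proof}
Suppose that $\phi>\eta$ on $[\rho,\rho+2\eps]$ along a sequence with $a\to\infty$. We omit the index and pass to subsequences freely.

Set $m=-r^{n-1}\phi'$, so that $m'=r^{n-1}f(\phi)\ge-Cr^{n-1}$. As long as $\phi\ge s_0$, we have $-\phi'\ge(r-\rho)f(\phi)/n$, and hence
\begin{equation}\label{univ}
G(\phi(r))\ge(r-\rho)^2/(2n).
\end{equation}
Since $\phi'\le C$, the functions $\phi$ are therefore uniformly bounded on $[\rho+\eps',\rho+2\eps]$ for each $\eps'>0$. By the mean value theorem and the lower bound on $m'$, we get $|m|\le C$ on $[\rho,\rho+\eps]$.

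If $n=1$, or if $\rho$ stays away from $0$, this bounds $\phi'$ and hence $a$, a contradiction. So we may assume that $n\ge2$ and $\rho\to0$. The Pohozaev function $\Pi=r^n(\phi'^2/2+F(\phi))+\frac{n-2}2r^{n-1}\phi\phi'$ satisfies
$$\Pi(\rho)\ge0,\qquad\Pi(\eps)\le C,\qquad\Pi'=r^{n-1}\Bigl(nF(\phi)-\frac{n-2}2\phi f(\phi)\Bigr).$$
For a large fixed $s_1$, let $r_1$ be the largest number $\le\eps$ such that $\phi\ge s_1$ on $[\rho,r_1]$. Then $\phi(r_1)$ is bounded.

\smallskip{\it Case (iii).} For some $p<p_S$, we have $sf\le(p+1)F$ at infinity. Hence $f(a)\le Ca^p$, $F(a/2)\ge caf(a)$ and $\Pi'\ge r^{n-1}(cF(\phi)-C)$. Moreover $-\phi'\le f(a)(r-\rho)$, so $\phi\ge a/2$ for $0\le r-\rho\le\sqrt{a/f(a)}$. Thus
$$\Pi(\eps)\ge ca^{1+n/2}f(a)^{1-n/2}-C\to\infty,$$
a contradiction.

\smallskip{\it Case (ii).} Let $\nu=\lim f/F$. Choose $\beta\in(\nu,3\nu/2)$ if $\nu>0$. If $\nu=0$, choose $\beta>0$ so small that $3/\beta$ exceeds the bound on $m$. Take $s_1$ with $f\le\beta F$ on $[s_1,\infty)$.

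On $[\rho,r_1]$ we have $\Pi'=2rF(\phi)\ge2m'/\beta$, so $m^2/2+r^2F(\phi)\ge2m/\beta$. As long as $m\le3/\beta$, this gives
$$-\phi'=m/r\le2\beta rF(\phi)=\beta\Pi'.$$
Since $\Pi(r_1)$ and $\phi(r_1)$ are bounded, $m$ must reach $3/\beta$ at a first point $r_2\le r_1$. In particular $\nu>0$.

Then $F\le Cf$ on $[s_1,\infty)$, so $-\phi'\le Cm'$ on $[\rho,r_2]$ and $\phi(r_2)\ge a-C$. Hence $r_2\to0$ and, as $m\le C$, we have $\phi\ge a-C$ up to $2r_2$. By \eqref{univ}, $r_2^2\le4G(a-C)=e^{-(\nu+o(1))a}$. For $r\ge r_2$ we have $m\ge3/\beta-Cr^2$. Therefore
$$\phi(\eps)\le a+\frac3\beta\log r_2+C\le\Bigl(1-\frac{3\nu}{2\beta}+o(1)\Bigr)a\to-\infty,$$
a contradiction.

\smallskip{\it Case (iv).} The function $Q=r^n\phi f(\phi)+nr^{n-1}\phi\phi'+\frac n{n-2}r^n\phi'^2$ satisfies
$$Q'=r^n\phi'\bigl(\phi f'(\phi)-p_Sf(\phi)\bigr)\ge0\quad\hbox{on }[\rho,r_1].$$
So $Q\ge0$ there. For $\xi=-r\phi'/\phi$, this implies
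$$r\xi'=r^2f(\phi)/\phi-\xi(n-2-\xi)\ge\frac2{n-2}\,\xi(n-2-\xi)_+.$$
Thus $\xi$ is nondecreasing. If $\xi(r)\le n-2-\beta$ with $\beta>0$, then $\log(a/\phi(r))=\int_\rho^r\xi\,ds/s\le C/\beta$. Hence $\liminf\xi\ge n-2$ along any points of $[\rho,r_1]$ at which $\phi$ stays bounded.

If $r_1\ge\eps_1>0$, it follows that $\liminf\phi(r)\ge s_1(\eps_1/r)^{n-2}$ for $0<r<\eps_1$. Fatou's lemma and $f\ge cs^{n/(n-2)}$ then give $m(\eps_1)\to\infty$, which is impossible.

If $r_1\to0$, then $\phi(r_1)=s_1$ and $m(r)\ge(n-2-o(1))s_1r_1^{n-2}-Cr^n$ for $r\ge r_1$. Integration gives $\limsup\phi(r)\le Cr^2$ for each fixed $r\in(0,\eps)$. This contradicts $\phi>\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\step1{Intersections with large steady states} By \eqref{basic}, $u\ge2\eta>0$ on $\overline B_{\delta_0}\times[T/2,T)$. Let $M_0=\max(s_0,u(0,T/2))$ and $C_1=\|u_r(\cdot,T/2)\|_\infty$.

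Let $0\le\rho\le\delta_0/2$ and $\phi=\phi_{\rho,a}$. Let $J$ be the closure of the component of $\{r\ge0:\phi>\eta\}$ containing $\rho$. We claim that, for $a\ge a_0$ with $a_0>M_0$ large, $J\subset[0,\delta_0]$, $\phi$ is strictly monotone on each side of $\rho$ in $J$, and $|\phi'|>C_1$ at the points of $J$ where $\phi\le M_0$.

To the right of $\rho$, $\phi$ decreases until it reaches $M_0$. By Lemma~\ref{Lst}, it reaches $\eta/2$ within a distance $2\eps$, with $\eps$ as small as we wish. In between, $\phi'\le C\eps$, so $\phi\le M_0+1$ and $|(r^{n-1}\phi')'|\le Cr^{n-1}$. Somewhere between the first points where $\phi=\eta$ and $\phi=\eta/2$, we have $-\phi'\ge\eta/(4\eps)$. Integrating backwards gives $-\phi'\ge\eta/(4\eps)-C\eps>C_1$ on the required set.

To the left of $\rho$, the claim follows from $\phi'^2/2+F(\phi)\ge F(a)$. If $\rho>0$ and $n\ge2$, this inequality also shows that $0\notin J$, because a solution of \eqref{ode} which is bounded near $0$ has $\phi'(0)=0$. If $\rho>0$, $n=1$ and $0\in J$, it gives $\phi'(0)>0$.

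Lemma~\ref{Lnod} therefore applies to $d=\phi-u$ on $J$, from time $T/2$. At later times, $d$ has no sign pattern $(+,-,+)$. If $\rho=0$, it has no pattern $(-,+)$.

\step2{The tangent steady state} Let $0<r_0\le\delta_0/2$ and $t>T/2$ be such that $u(r_0,t)\ge a_0$. Set $\alpha_0=-u_r(r_0,t)>0$. For $\alpha\ge0$, let $\phi^\alpha$ solve \eqref{ode} with value $u(r_0,t)$ and slope $-\alpha$ at $r_0$.

Let $\mathcal A$ be the set of $\alpha$ for which $\phi^\alpha$ has a critical point in $(0,r_0]$. The largest such point $\rho$ is a nondegenerate maximum, and $\phi^\alpha=\phi_{\rho,a}$ with $a\ge a_0$. So $\mathcal A$ is open in $[0,\infty)$, and it contains $0$. Let $\alpha^*\in(0,\alpha_0]$ be maximal with $[0,\alpha^*)\subset\mathcal A$.

For $\alpha<\alpha^*$, the function $\phi^\alpha-u(\cdot,t)$ changes sign from $-$ to $+$ at $r_0$. By Step 1, $\phi^\alpha\le u(\cdot,t)$ on $[\rho,r_0]$. In particular $a\le u(0,t)$, and $|(\phi^\alpha)'|\le C(r-\rho)$ there. Letting $\alpha\to\alpha^*$, we find that $\phi^{\alpha^*}=\phi_{\rho^*,a^*}$ with $0\le\rho^*<r_0$ and $a^*\ge a_0$. This function is nonincreasing and lies below $u(\cdot,t)$ on $[\rho^*,r_0]$.

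If $\alpha^*<\alpha_0$, then $\rho^*=0$ by maximality, and the sign change at $r_0$ contradicts Step 1. So $\alpha^*=\alpha_0$. The two graphs are then tangent at $r_0$, and $u_{rr}(r_0,t)\ge(\phi^{\alpha^*})''(r_0)$. This means that $u_t(r_0,t)\ge0$.

Finally, at some time $t>T/2$ we have $u>a_0$ on a small ball centered at $0$. By the above, $u$ is nondecreasing in time on this ball from then on.\qed

\section{Proof of Proposition \ref{CE}}

Take $u_0=B(1-|x|^2)^2$, with $B$ so large that $\Delta u_0+u_0^p\ge0$ and that blow-up occurs for the nonlinearity $s^p/2$. All nonlinearities below lie between $s^p/2$ and $2s^p$, and equal $s^p$ on $[0,B]$. So the solutions are nondecreasing in time, and their existence times are uniformly bounded.

It suffices to prove the following claim. {\it Let $f=s^p$ for large $s$, and let $\eps\in(0,1/2)$. One can multiply $f$ by a smooth factor with values in $[1-\eps,1+\eps]$, equal to $1$ outside an interval $[a,A]$ with $a$ arbitrarily large, so that $u(x,t)\ge(1-\eps)A$ when $u(0,t)=A$ and $|x|=A^{-(p-1)/3}$.} Indeed, we may then iterate with $\eps\to0$ on successive disjoint intervals, since a modification above the level $A$ does not affect the solution before it reaches $A$.

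\step1{A limit of oscillating nonlinearities} Set $G_0(s)=s^{1-p}/(p-1)$ and $\vartheta=\sqrt{1-\eps^2}$. Fix $K>1$ such that
\begin{equation}\label{K}
\vartheta(1+K^{-1})+2nK^{-3}+8(n+2)K^{-2}<1.
\end{equation}
Let $u(0,t_0)=a$ and $\tau=G_0(a)$. If $a$ is large, \eqref{C1} gives
$$G_0(u(x,t_0))\le\tau+K^{-3}|x|^2\le2\tau\quad\hbox{for }|x|\le K\sqrt\tau.$$
Given $A>a$, let $f_\nu(s)=f(s)(1+\eps\chi_\nu(s)\sin\nu s)$. Here $\chi_\nu\in C_c^\infty(a,A)$, $0\le\chi_\nu\le1$, and $\chi_\nu\to1$ on $(a,A)$ as $\nu\to\infty$. On $(a,A)$ we have the weak limits $f_\nu\rightharpoonup s^p$ and $1/f_\nu\rightharpoonup1/(\vartheta s^p)$.

Let $u_\nu$ be the corresponding solutions, and define $t_\nu$ by $u_\nu(0,t_\nu)=A$. Up to $t_\nu$, the source terms are uniformly bounded, so $u_\nu$ and $\nabla u_\nu$ are uniformly H\"older continuous for $t\ge t_0$. Along a subsequence, $t_\nu\to t_*$, and $u_\nu\to U$ together with the spatial gradients. In particular $u_\nu(\cdot,t_\nu)\to U(\cdot,t_*)$.

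Pass to the limit in $f_\nu(u_\nu)\partial_ru_\nu=\partial_r\int_0^{u_\nu}f_\nu$. This shows that $f_\nu(u_\nu)\rightharpoonup f(U)$ on $\{U_r\ne0\}$, where $U$ is therefore a classical solution. So, for $|x|\le K\sqrt\tau$, the function $v=G_0(U)\le2\tau$ satisfies
\begin{equation}\label{vsub}
v_t-\Delta v\le-1\quad\hbox{wherever }v_r\ne0.
\end{equation}
At the origin we have $\partial_tu_\nu\le f_\nu(u_\nu)$. Integrating and using the limit of $1/f_\nu$, we obtain
$$0\le v(0,t)-v(0,t')\le\vartheta(t'-t),\qquad t_0\le t<t'\le t_*.$$

\step2{A barrier} For $\eta>0$, let
$$\bar v=v(0,t)\bigl(1+K^{-3}|x|^2/\tau\bigr)+2K^{-4}|x|^4/\tau+\eta.$$
Then $v<\bar v$ at $t=t_0$, at $x=0$ and at $|x|=K\sqrt\tau$. At a first contact point with $t<t_*$, we would have
$$v_r=\bar v_r>0,\qquad v_t\ge-\vartheta(1+K^{-1}),\qquad\Delta v\le2nK^{-3}+8(n+2)K^{-2}.$$
This contradicts \eqref{K} and \eqref{vsub}. Letting $\eta\to0$, we get
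$$G_0(U(x,t_*))\le G_0(A)(1+C|x|^2)+C|x|^4,$$
with $C$ independent of $A$. For $|x|=A^{-(p-1)/3}$, the right-hand side is $(1+o(1))G_0(A)$ as $A\to\infty$. The claim follows by taking $A$ large and then $\nu$ large.

Finally, \eqref{CS} would give $T-t_j\sim G(u(0,t_j))$, hence $T-t_j=o(|x_j|^2/|\log|x_j||)$ and $u(x_j,t_j)=o(u(0,t_j))$. So it fails.\qed

\section{Appendix: Known facts and auxiliary results}

Under \eqref{hf}--\eqref{hu}, $u$ is radially nonincreasing, and there are $\delta_0\in(0,1)$ and $c>0$ such that
\begin{equation}\label{basic}
u\ge c,\qquad-Du\ge c\qquad\hbox{in }\overline B_{\delta_0}\times[T/2,T).
\end{equation}
This follows from the lower bound on $f'$, the strong maximum principle and Hopf's lemma; see \cite[Section 4.2, Step 1]{CS}. Under \eqref{M}, the continuity of $u$ and $u(0,t)\to\infty$ imply that $u\to\infty$ as $(x,t)\to(0,T)$.

The next lemma is a form of the classical nodal domain argument (cf.\ \cite{Ma}). A function has the sign pattern $(-,+)$ if it is negative at some point and positive at a larger one. The pattern $(+,-,+)$ is defined in the same way.

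\begin{lem}\label{Lnod}
Let $J\subset[0,\infty)$ be a compact interval. Let $d\in C^{2,1}(J\times[t_0,t_1])$ solve $d_t=d_{rr}+\frac{n-1}rd_r+c(r,t)d$ with $c$ bounded. Call $0$ a center if $0\in J$ and $d_r(0,\cdot)\equiv0$, and assume that it is one whenever $0\in J$ and $n\ge2$. At the endpoints which are not centers, assume that the outer derivative $\partial_\nu d$ is negative whenever $d=0$. Assume that $I=\{d(\cdot,t_0)>0\}$ is an interval, possibly empty.

(i) The function $d(\cdot,t_1)$ has no sign pattern $(+,-,+)$.

(ii) If $0$ is a center and $I$ is empty or contains $0$, it has no sign pattern $(-,+)$.
\end{lem}

\begin{proof}
By compactness, $\partial_\nu d\le Cd$ at the lateral points where $d\ge0$. By the maximum principle with Robin conditions, every component of $\{d>0\}$ meets $t=t_0$. Hence $\{d>0\}$ is path connected or empty. Similarly, every component of $\{d<0\}$ meets $t=t_0$ or a side which is not a center.

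If the pattern in (i) occurred, we would join its two positive points by a path in $\{d>0\}$. For (ii), we would join the positive point to $(0,t_0)$. In both cases the path separates the negative point from the bottom and from those sides, a contradiction.
\end{proof}

\begin{lem}\label{LH}
Assume \eqref{hf} and \eqref{H}. There is a positive nonincreasing function $\eps_f$, tending to $0$ at infinity, such that
\begin{equation}\label{Hq}
\Lambda(a')-\Lambda(a)\le\eps_f(a)\Bigl(1+\Lambda(a')\log\frac{G(a)}{G(a')}\Bigr),\qquad a'\ge a\ge s_0.
\end{equation}
Moreover $\int_0^\tau\lambda^{\pm1}\sim\tau\lambda(\tau)^{\pm1}$ as $\tau\to0$ and, for large $s$,
$$s\le f(s)\le\exp\bigl(G(s)^{-1/4}\bigr),\qquad f(s)\le sG(s)^{-5/4}.$$
\end{lem}

\begin{proof}
Let $b(\cdot)$ be as in \eqref{H}, and set $\eps_f(a)=\sup_{s\ge a}(\Lambda(b(s))-\Lambda(s))$. Iterate the map $b$ starting from $a$. Each step starting below $a'$ decreases $\log G$ by at least $1/\Lambda(a')$, and increases $\Lambda$ by at most $\eps_f(a)$. This proves \eqref{Hq}.

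It follows that $\lambda$ is slowly varying at $0$. This gives $\Lambda=o(G^{-1/4})$ and, by Karamata's theorem \cite{BGT}, the asymptotics of the integrals. Finally, every large $s$ equals $b(a)$ for some large $a$, and then
$$s\ge s-a\ge f(a)\bigl(G(a)-G(s)\bigr)=\frac{f(a)G(a)}{\Lambda(a)}\ge\frac{f(s)G(s)}{2\Lambda(s)}.$$
This yields the last inequality.
\end{proof}

\end{document}
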